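\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Err}{\mathsf{Err}}
\newcommand{\Stab}{\mathsf{Stab}}
\newcommand{\type}{\mathsf{type}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Sharp Invariance Principle for the Multi-slice, with an Application}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Braverman, Khot, Lifshitz and Minzer showed that the expectation of a product of functions on correlated multi-slices is close to its analogue over a product space, provided that the underlying distribution is connected. They raised the problem of going beyond connected distributions. We determine the exact scope of their invariance principle: it holds if and only if the distribution has no Abelian embedding. We also prove:
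\begin{enumerate}
\item For connected distributions and bounded functions, the error is $O(1/\sqrt n)$ under the standard couplings. This rate is optimal.
\item Assuming the Rich $2$-to-$1$ Games Conjecture, every dictatorship test with perfect completeness gives a matching NP-hardness result. No condition on the query distributions is needed.
\end{enumerate}
\end{abstract}

\section{Introduction}
An invariance principle lets one move an analytic question to a space where it is easier. The principle of Mossel, O'Donnell and Oleszkiewicz~\cite{MOO}, extended by Mossel~\cite{Mos}, moves questions from product spaces to Gaussian space. Versions for the Boolean slice were given in~\cite{FKMW,FM}. Braverman, Khot, Lifshitz and Minzer~\cite{BKLM} proved a version for multi-slices and used it to study satisfiable constraint satisfaction problems.

Their theorem is qualitative, and it requires a connected distribution. In this paper we replace connectedness by a necessary and sufficient condition, and we find the optimal error in the connected case.

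\subsection{The multi-slice}
The \emph{type} of a string $x\in A^n$ is the vector $\type(x)\in\mathbb N^A$ of its letter counts. A \emph{multi-slice} $\U_R$ is the set of strings of a given type $R$, with the uniform measure. It is \emph{$\beta$-balanced} if each letter occurs at least $\beta n$ times. A distribution on tuples of strings is \emph{symmetric} if it is unchanged when one permutation of $[n]$ is applied to all of the strings.

\begin{definition}
A \emph{$\zeta$-coupling} of two distributions on $A^n$ is a symmetric pair $(x,y)$ with these marginals such that $\Pr[x_p\ne y_p]\le\zeta$ for each $p\in[n]$.
\end{definition}

Fix $r\ge2$, $\alpha>0$ and alphabets $\Sigma_1,\dots,\Sigma_r$ of size at least $2$, and put $\Sigma=\prod_i\Sigma_i$. We view $x\in\Sigma^n$ as a matrix with rows $x^1,\dots,x^r$ and columns $x_1,\dots,x_n$.

\begin{definition}\label{def:system}
A \emph{$\zeta$-system}, for $n^{-1/2}\le\zeta\le1$, consists of the following.
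\begin{enumerate}
\item Multi-slices $\U_i\subseteq\Sigma_i^n$ in which every letter occurs, and a symmetric distribution $\mu$ on $\U_1\times\dots\times\U_r$. We write $\nu$ for the law of one column, $\nu_i$ for its marginals and $\Omega$ for its support. We require that $\nu(\omega)\ge\alpha$ for $\omega\in\Omega$, and that $\mu$ and $\nu^{\otimes n}$ have a $\zeta$-coupling.
\item For each $i$, a $\zeta$-coupling $\mathcal C_i$ of $\U_i$ and $\nu_i^{\otimes n}$. It lifts $f\colon\U_i\to\mathbb R$ to the function $\T_if(y)=\E_{\mathcal C_i}[f(x)\mid y]$.
\end{enumerate}
The \emph{error} of the system on functions $f_i\colon\U_i\to\mathbb R$ is
\[
\Err(f_1,\dots,f_r)=\Big|\E_{x\sim\mu}\prod_{i=1}^r f_i(x^i)-\E_{y\sim\nu^{\otimes n}}\prod_{i=1}^r\T_if_i(y^i)\Big|.
\]
\end{definition}
Note that $\U_i$ has type $n\nu_i$, so it is $\alpha$-balanced. In the standard example, $\mu$ is uniform on $\U_{n\nu}$ and each coupling changes as few positions as possible. This gives $\zeta=O(n^{-1/2})$.

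Call $\nu$ \emph{connected} if for every $i$ the following graph on $\Sigma_i$ is connected: two letters are adjacent when they are the $i$th entries of two elements of $\Omega$ that agree elsewhere. The main theorem of~\cite{BKLM} reads as follows.

\begin{thm}[{\cite[Theorem 1.11]{BKLM}}]\label{thm:old}
For all $\eps,M>0$ the following holds when $\zeta$ is small enough. Suppose that $\mu$ is connected\footnote{In~\cite{BKLM} this means that for each $i$ the bipartite graph between $x^i$ and the remaining rows, given by the support of $\mu$, is connected. It implies that $\nu$ is connected: for a component $K\subsetneq\Sigma_i$, the set $\{p:x^i_p\in K\}$ would be a non-constant invariant of that graph.} and that the couplings satisfy a sub-Gaussian tail bound. If $\norm{f_i}_{2r}\le M$ for all $i$, then $\Err(f_1,\dots,f_r)\le\eps$.
\end{thm}

Section 5 of~\cite{BKLM} asks for further classes of distributions. The answer involves a notion due to Bhangale, Khot and Minzer~\cite{CSP1}.

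\begin{definition}
An \emph{Abelian embedding} of $\nu$, or of $\Omega$, consists of an Abelian group $\Gamma$ and maps $\sigma_i\colon\Sigma_i\to\Gamma$, not all constant, with $\sum_i\sigma_i(\omega^i)=0$ for all $\omega\in\Omega$.
\end{definition}

A connected distribution has no Abelian embedding, and the converse is false. For example, $\{(a,b,c)\in A_5^3:abc=1\}$ has none, because the alternating group $A_5$ is perfect. Yet any two entries determine the third, so the graphs above have no edges.

Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $r$, $\alpha$ and the alphabets. Our main result is the following.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item For all $p>r$ and $\eps>0$ there is $\zeta_0>0$ such that every $\zeta$-system with $\zeta\le\zeta_0$ in which $\nu$ has no Abelian embedding satisfies
\[
\Err(f_1,\dots,f_r)\le\eps\prod_{i=1}^r\norm{f_i}_p\qquad\text{for all }f_1,\dots,f_r.
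\]
\item In every $\zeta$-system in which $\nu$ has an Abelian embedding, there are $f_i\colon\U_i\to[-1,1]$ with $\Err(f_1,\dots,f_r)\ge2^{-r}(1-Cn^{-1/4})$.
\end{enumerate}
\end{thm}

The first item contains Theorem~\ref{thm:old}. It also drops the tail bound and lowers the exponent $2r$ to any $p>r$. The second item shows that the hypothesis cannot be weakened, whichever couplings are chosen. Our second result gives the rate in the connected case.

\begin{thm}\label{thm:rate}
In every $\zeta$-system in which $\nu$ is connected,
\[
\Err(f_1,\dots,f_r)\le C\zeta\sum_{i\ne j}\norm{f_i}_2\norm{f_j}_2\prod_{k\ne i,j}\norm{f_k}_\infty .
\]
Moreover, $\Err(f_1,\dots,f_r)\le C\zeta^{1-r/p}\prod_i\norm{f_i}_p$ for all $p>r$.
\end{thm}

For bounded functions and the standard couplings the error is therefore $O(n^{-1/2})$. Remark~\ref{rem:tight} shows that this is optimal.

\begin{remark}
The proof of Theorem~\ref{thm:main}(1) uses the inverse theorem for product spaces of Bhangale, Khot, Liu and Minzer~\cite{CSP7} as a black box. It inherits their weak bounds: for $1$-bounded functions and small $\zeta$ we get error $C(\log^{(h)}(1/\zeta))^{-c}$, with $h\le r^{O(r)}$ iterated logarithms. The transfer itself loses only a polynomial, see~\eqref{eq:final}. We make no claim about lifts that do not come from couplings.
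\end{remark}

\subsection{Application to hardness of approximation}
A \emph{$2$-to-$1$ game} is a bipartite graph $(V_1\cup V_2,E)$ with a $2$-to-$1$ map $\pi_e\colon[2n]\to[n]$ on each edge. A labeling $\ell$ satisfies $e=(u,v)$ if $\pi_e(\ell(u))=\ell(v)$. The game is \emph{rich} if, for each $u\in V_1$, the fibers of $\pi_e$ for a random edge $e$ at $u$ form a uniformly random perfect matching of $[2n]$.

\begin{conj}[\cite{Rich}]\label{conj}
For every $\delta>0$ there is $n$ such that it is NP-hard to distinguish satisfiable rich $2$-to-$1$ games from those of value at most $\delta$.
\end{conj}

Recent preprints obtain perfect completeness for $4$-to-$1$ games~\cite{FMW} and for $2$-to-$1$ games~\cite{OAI}. To our knowledge the rich version is open.

Write $I_k^{\le d}[g;\lambda]$ for the degree-$d$ influence of coordinate $k$ on $g$ under $\lambda^{\otimes n}$.

\begin{definition}
Let $\mathcal P$ be a set of $r$-ary predicates over $A$. A \emph{test} is a distribution over pairs $(P,\nu)$, where $P\in\mathcal P$ and $\nu$ is a distribution on $A^r$. Given $f\colon A^n\to A$, it samples $(P,\nu)$ and $y\sim\nu^{\otimes n}$, and accepts if $P(f(y^1),\dots,f(y^r))=1$. It is a \emph{$(1,s)$-dictatorship test} if the following hold.
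\begin{enumerate}
\item Each function $y\mapsto y_k$ is accepted with probability $1$.
\item For every $\eps>0$ there are $d,N,\gamma>0$ and a finite set $\Lambda$ of distributions on $A$ with this property. If $n\ge N$ and $f$ is accepted with probability more than $s+\eps$, then $I_k^{\le d}[1_{f=a};\lambda]\ge\gamma$ for some $k\in[n]$, $a\in A$ and $\lambda\in\Lambda$.
\end{enumerate}
\end{definition}

Let {\sf Gap-CSP-}$\mathcal P[1,s]$ be the problem of distinguishing satisfiable systems of constraints from $\mathcal P$ from systems in which at most an $s$ fraction can be satisfied.

\begin{thm}\label{thm:hard}
Assume Conjecture~\ref{conj}. If $\mathcal P$ has a $(1,s)$-dictatorship test, then {\sf Gap-CSP-}$\mathcal P[1,s+\eps]$ is NP-hard for every $\eps>0$.
\end{thm}

This is a perfect-completeness analogue of the step from tests to hardness in Raghavendra's theorem~\cite{Rag}. It was proved in~\cite[Section 6]{BKLM} when every $\nu$ in the test is connected, or more generally annihilates high degrees both on the product space and on the multi-slice. The unrestricted statement is described as plausible in the introduction of~\cite{CSP7}. Theorem~\ref{thm:hard} covers even distributions that have Abelian embeddings.

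\subsection{Our techniques}
\paragraph{The characterization.}
A multi-slice has probability $n^{-\Theta(1)}$ in the product space, which is far too small to apply~\cite{CSP7} by conditioning. Instead we write it as a mixture of product spaces whose letters are blocks of a fixed type. The key step is algebraic: passing to such blocks creates no Abelian embedding (Lemma~\ref{lem:blocks}). We prove this by finite differences, as one does for Fr\'echet's functional equation. What remains is a question about two functions. We settle it by a second moment computation for random matchings, in place of the representation theory used in~\cite{BKLM}.

\paragraph{The optimal rate.}
We show that exchanging two entries in one row changes the expectation by $O(1/n)$. Symmetry turns this change into a correlation of two discrete derivatives, and the matching estimate makes the contributions of all spectral scales summable.

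\paragraph{Hardness.}
We use the folding of~\cite{BKLM}, but we run the test on the small side of the game, where the domain is a true product space. The test then needs no invariance principle. We only have to trace an influential coordinate of a random $2$-to-$1$ minor back to a short list for the original function, and this uses only our two-function estimates.

\paragraph{Other related work.}
Lifting by couplings and splitting into low and high degrees follow~\cite{BKLM}. Eigenvalue bounds on multi-slices, which concern two functions, are studied further in~\cite{ABSS}. Huang and Ye~\cite{HY} use the contraction bound of~\cite{BKLM} to approximate two-party expectations by polynomials in the joint type. This is related to the case $r=2$ of Proposition~\ref{prop:lip}. A statement in the spirit of Lemma~\ref{lem:minor}, for functions that are essentially of low degree, is the analytic core of~\cite{Rich}. The opposite direction, that influential coordinates survive in random minors, appears in~\cite{BKLM,BM}.

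\section{Preliminaries}
\paragraph{Notation.} For $\pi\in S_n$ we write $x\pi$ for the string $x\circ\pi$. For a pair of positions $e=\{p,q\}$, let $\tau_e$ be its transposition and let $\Delta_ef(x)=f(x)-f(x\tau_e)$. We say that $e$ \emph{carries} the letters $\{x_p,x_q\}$. We often use the fact that a symmetric tuple of strings, conditioned on its joint type, is uniform among the tuples of that type.

\subsection{Product spaces}
Let $\Stab_{1-\delta}(g)=\E[g(y)g(y')]\ge0$, where $y'$ is obtained from $y$ by resampling each coordinate independently with probability $\delta$.

\begin{thm}[{\cite[Theorem 1]{CSP7}}]\label{thm:inverse}
For all $r$ and $\alpha,\eps>0$ there is $\delta>0$ such that the following holds. Let $\nu$ be an $r$-ary distribution with no Abelian embedding whose atoms have probability at least $\alpha$. If $1$-bounded functions $g_i$ satisfy $|\E_{\nu^{\otimes n}}\prod_ig_i(y^i)|\ge\eps$, then $\Stab_{1-\delta}(g_i)\ge\delta$ for every $i$. One may take $1/\delta$ to be an exponential of $\eps^{-O_\alpha(1)}$, iterated at most $r^{O(r)}$ times.
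\end{thm}
The theorem is stated there for large $n$. Adding dummy coordinates gives it for all $n$. We use it in the form
\begin{equation}\label{eq:inverse}
\Big|\E_{\nu^{\otimes n}}\prod_ig_i(y^i)\Big|\le\eps+\delta^{-1}\Stab_{1-\delta}(g_1).
\end{equation}

If $x\in\Sigma^n$ has a $\zeta$-coupling with $\nu^{\otimes n}$, then
\begin{equation}\label{eq:type}
\E\norm{\type(x)-n\nu}_1\le2\zeta n+\sqrt{|\Sigma|n}.
\end{equation}

\begin{claim}\label{cl:interp}
If $\Err\le\eta$ for all $1$-bounded real functions, then $\Err(f_1,\dots,f_r)\le2^r\eta^{1-r/p}\prod_i\norm{f_i}_p$ for all $p>r$.
\end{claim}
\begin{proof}
The error is the absolute value of an $r$-linear form. On complex $L^\infty$ functions its norm is at most $2^r\eta$. On complex $L^r$ functions its norm is at most $2$, by the inequalities of H\"older and Jensen. Apply the multilinear Riesz--Thorin theorem~\cite[Section 4.4]{BL}.
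\end{proof}

\subsection{Transpositions}
Fix a multi-slice over $A$ and a graph $G$ on $A$. Put $Y_e^Gf(x)=\frac12\Delta_ef(x)$ if $e$ carries an edge of $G$ in $x$, and $Y_e^Gf(x)=0$ otherwise. These operators are orthogonal projections, and they commute for disjoint pairs. Let $Y^G=\E_eY_e^G$. When $G$ is complete we omit it from the notation. Define
\[
L=nY,\qquad H_t=e^{-tL}.
\]
The kernel of $L$ consists of the constants, and inverses are always taken on functions of mean zero. The operator $H_t$ averages over a random walk, so it does not increase $\norm{\cdot}_\infty$. Since $\theta e^{-2t\theta}\le1/t$ and $(1-e^{-t\theta})^2\le t\theta$ for $\theta\ge0$, we have
\begin{equation}\label{eq:spectral}
\ip{H_tf}{LH_tf}\le\norm f_2^2/t,\qquad \ip{h}{L^{-1}h}\le t\norm f_2^2\quad\text{for }h=f-H_tf .
\end{equation}
For letters $a\neq b$, let $D_{ab}(f)$ be the mean of $(\Delta_ef(x))^2$ given that $e$ carries $\{a,b\}$. On a $\beta$-balanced multi-slice this event has probability at least $2\beta^2$. Hence
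\begin{equation}\label{eq:D}
D_{ab}(f)\le2\beta^{-2}\ip f{Y^Gf}\quad\text{for every edge }ab\text{ of }G.
\end{equation}

The next claim is a path comparison in the manner of~\cite{DS}.

\begin{claim}\label{cl:compare}
On a $\beta$-balanced multi-slice, $Y\preceq O_{\beta,|A|}(1)\cdot Y^G$ for every connected graph $G$.
\end{claim}
\begin{proof}
Take a uniform $x$ and uniform positions holding distinct letters $a,a',b$. Consider the sequence
\[
(a,a',b)\to(b,a',a)\to(a',b,a)\to(a',a,b).
\]
Its net effect is to exchange $a$ and $a'$, and each step is distributed as in the definition of $D$. Thus $\sqrt{D_{aa'}}\le2\sqrt{D_{ab}}+\sqrt{D_{ba'}}$. By induction on the distance in $G$ and~\eqref{eq:D}, every $D_{aa'}(f)$ is $O_{\beta,|A|}(\ip f{Y^Gf})$. Finally, $\ip f{Yf}\le\max D_{aa'}(f)$.
\end{proof}

\section{The bilinear case}
We split a function into its smooth part $H_tf$ and its rough part $f-H_tf$, and treat the two separately.

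\subsection{Invariance for smooth functions}
\begin{lemma}\label{lem:smooth}
Let $\mathcal C,\mathcal C'$ be $\zeta$-couplings of $\U_i$ and $\nu_i^{\otimes n}$, and let $\T$ be the lift defined by $\mathcal C$. Then
\[
\E_{(x,y)\sim\mathcal C'}(f(x)-\T f(y))^2\le C\zeta\ip f{Lf}.
\]
\end{lemma}
\begin{proof}
Given $y$, sample $x'$ from $\mathcal C$, independently of $x$. By Jensen's inequality it suffices to bound $\E(f(x)-f(x'))^2$. The pair $(x,x')$ is symmetric. Condition on its joint type, which fixes the Hamming distance $k$.

For one pair of this type, the second string is obtained from the first by permuting the $k$ positions where they differ. That permutation is a product of two involutions of the same positions. Now permute the whole configuration uniformly at random. This leads from $x$ to $x'$ in two steps. Each step has the form $z\to z\tau_{e_1}\cdots\tau_{e_m}$, where the $m\le k/2$ pairs are disjoint and the law of $(z,e_1,\dots,e_m)$ is $S_n$-invariant.

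Given the pairs, each $\tau_{e_j}$ preserves the law of $z$. So these transpositions act as commuting self-adjoint involutions on the corresponding $L^2$ space. Diagonalizing them simultaneously and using~\eqref{eq:D} gives
\[
\E(f(z)-f(z\tau_{e_1}\cdots\tau_{e_m}))^2\le\sum_{j=1}^m\E(\Delta_{e_j}f(z))^2\le k\alpha^{-2}\ip f{Yf}.
\]
Hence $\E(f(x)-f(x'))^2\le4k\alpha^{-2}\ip f{Yf}$. Averaging over the type completes the proof, as $\E k\le2\zeta n$.
\end{proof}

\subsection{Contraction of rough functions}
For a matching $M$ on $[n]$ let $P_M=\prod_{e\in M}(1-Y_e^G)$. This projection averages over exchanges on those pairs of $M$ that carry an edge of $G$. Let $Q_s(f)=\E_M\norm{P_Mf}_2^2$, where $M$ is a uniform matching with $s$ pairs.

\begin{lemma}\label{lem:matching}
If $n\ge4$, $1\le s\le n/2$ and $f=Y^Gg$, then $Q_s(f)\le\frac5s\ip g{Y^Gg}$.
\end{lemma}
\begin{proof}
Let $X=\frac1s\sum_{e\in M}Y_e^G$. Then $P_MX=0$ and $\E X=Y^G$, so
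\[
Q_s(f)=\E\norm{P_M(Y^G-X)g}_2^2\le\E\norm{Xg}_2^2-\norm{Y^Gg}_2^2 .
\]
Put $V=\ip g{Y^Gg}=\E_e\norm{Y_e^Gg}_2^2$. Let $W$ and $W'$ be the means of $\ip{Y_e^Gg}{Y_{e'}^Gg}$ over disjoint and over intersecting pairs $e,e'$, respectively. Cauchy--Schwarz gives $|W|,|W'|\le V$. Also $W\ge0$, because the projections commute for disjoint pairs. Two independent pairs intersect with probability $\rho\le4/n$. Therefore
\[
\E\norm{Xg}_2^2\le V/s+W,\qquad\norm{Y^Gg}_2^2=(1-\rho)W+\rho W'\ge W-8V/n .
\]
The difference is at most $5V/s$.
\end{proof}

\begin{lemma}\label{lem:plant}
Let $(x,z)\in A^n\times B^n$ be uniform with joint type $R$, and let $s\le n/2$. Suppose that for each edge $aa'$ of $G$ there is $b\in B$ with $R(a,b),R(a',b)\ge s$. Then there is a uniform matching $M$ with $s$ pairs, independent of $x$, such that
\[
\E[f(x)g(z)]=\E[P_Mf(x)\,g(z)]\qquad\text{for all }f,g .
\]
\end{lemma}
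\begin{proof}
Sample $x$ and $M$ independently. On each pair of $M$ that carries an edge $aa'$, set both entries of $z$ to a fixed letter $b$ given by the hypothesis for that edge. No cell of $R$ is used more than $s$ times. So we can fill in the rest of $z$ uniformly, subject to the joint type being $R$. The result is symmetric and has type $R$, hence it has the required law. The law of $z$ given $(x,M)$ is unchanged if we exchange the letters of $x$ on one of these pairs. Averaging over all such exchanges proves the identity.
\end{proof}

\begin{lemma}\label{lem:rough}
Let $|A|\ge2$ and $\beta n\ge1$. Let $(x,x')\in A^n\times A^n$ be symmetric, and suppose that with probability at least $1-\eta$ all entries of its joint type are at least $\beta n$. Let $f$ be $1$-bounded and let $h=f-H_tf$, where $H_t$ acts on each multi-slice separately. Then
\[
|\E[h(x)h(x')]|\le7\sqrt{t/\beta}+4\eta .
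\]
\end{lemma}
\begin{proof}
Since $|h|\le2$, the exceptional types contribute at most $4\eta$. For any other type, apply Lemma~\ref{lem:plant} with $G$ complete and $s=\lfloor\beta n\rfloor$. The conditional expectation is at most $2\sqrt{Q_s(h)}$ in absolute value. By Lemma~\ref{lem:matching} and~\eqref{eq:spectral}, $Q_s(h)\le\frac{5n}s\ip h{L^{-1}h}\le10t/\beta$.
\end{proof}

\section{The multi-linear case: proof of Theorem~\ref{thm:main}}
\subsection{Blocks have no Abelian embeddings}
Let $R_0$ be the type in which every element of $\Omega$ occurs $2r$ times, and let $\ell=2r|\Omega|$. A \emph{block} is an element of $\mathcal B=\U_{R_0}\subseteq\Omega^\ell$. The $i$th rows of blocks form a multi-slice $\mathcal B_i\subseteq\Sigma_i^\ell$ in which every letter occurs at least $2r$ times. We view $\mathcal B$ as a subset of $\mathcal B_1\times\dots\times\mathcal B_r$.

Suppose we are given $u\in\mathcal B_i$, and columns from $\Omega$ at up to $2r$ positions that agree with $u$ in row $i$. Then some block has these columns and has $i$th row $u$. Indeed, the unused columns of $R_0$ have exactly the remaining letters of $u$ as their $i$th entries.

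\begin{lemma}\label{lem:blocks}
If $\Omega$ has no Abelian embedding, then neither does $\mathcal B$.
\end{lemma}

Fix maps $\sigma_i\colon\mathcal B_i\to\Gamma$ into an Abelian group such that
\begin{equation}\label{eq:embed}
\sum_{i=1}^r\sigma_i(x^i)=0\qquad\text{for all }x\in\mathcal B.
\end{equation}
Say that $\sigma_i$ has \emph{order less than $d$} if $\Delta_{e_1}\cdots\Delta_{e_d}\sigma_i\equiv0$ for all disjoint pairs $e_1,\dots,e_d$. A map of order less than $1$ is constant. So the lemma follows from the next two claims.

\begin{claim}
Each $\sigma_i$ has order less than $r-1$.
\end{claim}
\begin{proof}
We may take $i=r$. For $j<r$, let $G_j$ be the graph on $\Sigma_r$ that joins $\omega^r$ to $\tilde\omega^r$ whenever $\omega,\tilde\omega\in\Omega$ have the same $j$th entry. This graph is connected. Otherwise, take a component $K$ and put $K'=\{\omega^j:\omega\in\Omega,\ \omega^r\in K\}$. Then $1_K(\omega^r)-1_{K'}(\omega^j)=0$ on $\Omega$, which is an embedding into $\mathbb Z$.

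We prove the following by downward induction on $m$, from $r-1$ to $0$:
\begin{quote}
if $e_1,\dots,e_{r-1}$ are disjoint, and $e_j$ carries an edge of $G_j$ in $u$ for every $j\le m$, then $\Delta_{e_1}\cdots\Delta_{e_{r-1}}\sigma_r(u)=0$.
\end{quote}
Let $m=r-1$. Extend $u$ to a block $x$ in which the two columns at $e_j$ agree in row $j$, for each $j<r$. Apply $\Delta_{e_1}\cdots\Delta_{e_{r-1}}$ to~\eqref{eq:embed} at $x$. The $j$th term vanishes for $j<r$, because $\tau_{e_j}$ fixes $x^j$ and commutes with the other transpositions. So the last term vanishes too.

To pass from $m$ to $m-1$, let $e_m$ carry arbitrary letters $a,a'$, which we may assume distinct. Put $\psi=\prod_{j\ne m}\Delta_{e_j}\sigma_r$. Take a simple path from $a$ to $a'$ in $G_m$. For each inner vertex of the path, choose a position outside $\bigcup_je_j$ that holds this letter. This is possible since each letter occurs at least $2r$ times. Together with $e_m$, these positions hold each letter of the path once. Exchanges of letters adjacent on the path generate all rearrangements of them. By the induction hypothesis, no such exchange changes $\psi$. Hence $\psi(u)=\psi(u\tau_{e_m})$, as required.
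\end{proof}

\begin{claim}
Let $1\le d\le r-2$. If every $\sigma_i$ has order less than $d+1$, then every $\sigma_i$ has order less than $d$.
\end{claim}
\begin{proof}
Fix disjoint pairs $e_1=\{p,q\},e_2,\dots,e_d$, and put $\psi_i=\Delta_{e_1}\cdots\Delta_{e_d}\sigma_i$. By assumption, $\psi_i$ is invariant under transpositions outside these pairs. So it depends only on the letters at these $2d$ positions.

Place arbitrary columns from $\Omega$ at all of these positions except $p$. Let $\phi_i(a)$ be the value of $\psi_i$ when $p$ holds $a$ and the other positions hold the $i$th entries of their columns. For each $\omega\in\Omega$, some block has these columns and has $\omega$ at $p$. Applying $\Delta_{e_1}\cdots\Delta_{e_d}$ to~\eqref{eq:embed} at that block gives $\sum_i\phi_i(\omega^i)=0$.

Since $\Omega$ has no Abelian embedding, each $\phi_i$ is constant. Also $\phi_i(a)=0$ when $a$ is the letter at $q$. Hence $\phi_i\equiv0$. The columns were arbitrary, and every letter of $\Sigma_i$ occurs in one, so $\psi_i\equiv0$.
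\end{proof}

\subsection{Rough functions do not contribute}
Assume that $\nu$ has no Abelian embedding, and fix $\eps>0$. By Lemma~\ref{lem:blocks} we can choose $\delta\le1$ so that~\eqref{eq:inverse} holds both for $\nu$ and for the uniform distribution on $\mathcal B$. The atoms of both have probability at least $c$, so $\delta$ is as in Theorem~\ref{thm:inverse}.

\begin{proposition}\label{prop:rough}
Let $f\colon\U_1\to[-1,1]$ and $h=f-H_tf$. For all $1$-bounded $g_2,\dots,g_r$ on the appropriate domains, both
\[
\Big|\E_{x\sim\mu}h(x^1)\prod_{i>1}g_i(x^i)\Big|\qquad\text{and}\qquad\Big|\E_{y\sim\nu^{\otimes n}}\T_1h(y^1)\prod_{i>1}g_i(y^i)\Big|
\]
are at most $2\eps+C\delta^{-2}(\sqrt t+\zeta)$. The same holds with any other row in place of the first.
\end{proposition}
\begin{proof}
We may assume that $\delta n$ exceeds a large constant. Otherwise the bound is trivial, because $\zeta\ge1/n$.

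\emph{The multi-slice.} By~\eqref{eq:type}, except with probability $C\zeta$, the type $R$ of $x$ satisfies $R(\omega)\ge\alpha n/2$ for all $\omega\in\Omega$. Condition on such an $R$ and let $s=\lfloor\alpha n/(4r)\rfloor$. We can sample $x$ as follows. Concatenate $s$ independent uniform blocks and a fixed string of type $R-sR_0$, and then apply a uniform permutation $\pi$ to the columns.

For fixed $\pi$, the functions $h/2,g_2,\dots,g_r$ become $1$-bounded functions on $\mathcal B_1^s,\dots,\mathcal B_r^s$. Apply~\eqref{eq:inverse} and average over $\pi$. The conditional expectation is at most
\[
2\eps+\delta^{-1}\E[h(x^1)h(x')]
\]
in absolute value, where $x'$ is obtained from $x^1$ by resampling each block with probability $\delta$.

The pair $(x^1,x')$ is symmetric. For any letters $a,b$, the first position of a block shows $(a,b)$ with probability at least $\delta/\ell^2$, independently across blocks. By Chebyshev's inequality, all entries of the joint type are at least $c\delta n$, except with probability $C/(\delta n)$. Lemma~\ref{lem:rough} now gives the bound.

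\emph{The product space.} By~\eqref{eq:inverse}, the second expression is at most $2\eps+\delta^{-1}\Stab_{1-\delta}(\T_1h)$. Let $(z,z')$ be the correlated pair defining this stability. Sample $x$ given $z$, and $x'$ given $z'$, independently from $\mathcal C_1$. Then $(x,x')$ is symmetric and $\Stab_{1-\delta}(\T_1h)=\E[h(x)h(x')]$.

Except with probability $C/(\delta n)$, each pair of letters occurs at least $\delta\alpha^2n/2$ times in $(z,z')$. Except with probability $C\zeta/\delta$, each of the two couplings changes at most $\delta\alpha^2n/8$ positions. So Lemma~\ref{lem:rough} applies with $\beta=\delta\alpha^2/4$ and $\eta=C\zeta/\delta$.
\end{proof}

\subsection{Proof of the first item}
Let $f_1,\dots,f_r$ be $1$-bounded. In both expectations defining the error, replace $f_i$ by $H_tf_i$, one index at a time. Proposition~\ref{prop:rough} bounds the cost of each replacement.

Next let $(x,y)$ be a $\zeta$-coupling of $\mu$ and $\nu^{\otimes n}$. Its $i$th rows form a $\zeta$-coupling of $\U_i$ and $\nu_i^{\otimes n}$. By Lemma~\ref{lem:smooth} and~\eqref{eq:spectral},
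\[
\Err(H_tf_1,\dots,H_tf_r)\le\sum_i\E\big|H_tf_i(x^i)-\T_iH_tf_i(y^i)\big|\le C\sqrt{\zeta/t}.
\]
Taking $t=\sqrt\zeta$, we obtain
\begin{equation}\label{eq:final}
\Err(f_1,\dots,f_r)\le4r\eps+C\delta^{-2}\zeta^{1/4}.
\end{equation}
Since $\eps$ was arbitrary and $\delta$ does not depend on $\zeta$, the error tends to $0$ uniformly as $\zeta\to0$. Choosing $\eps$ so that $\delta=\zeta^{1/16}$ gives the iterated logarithm rate stated in the introduction. Claim~\ref{cl:interp} extends the conclusion to $L^p$. \qed

\subsection{Proof of the second item}
We use the character example from the product setting~\cite{CSP1}, with random frequencies. Take an embedding and subtract constants so that each $\sigma_i$ vanishes on the $i$th entry of one fixed element of $\Omega$. The values generate a non-trivial finitely generated Abelian group, which maps onto some $\mathbb Z_m$ with $m$ prime. So we may assume that $\Gamma=\mathbb Z_m$ and, say, that $\sigma_1$ is not constant.

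For a uniform $\theta\in\mathbb Z_m^n$ put
\[
f_i(u)=\exp\Big(\frac{2\pi\sqrt{-1}}m\sum_{p=1}^n\theta_p\sigma_i(u_p)\Big).
\]
Then $\prod_if_i(x^i)=1$ on the support of $\mu$. Let $y\sim\nu_1^{\otimes n}$, and sample $u,u'$ independently from $\mathcal C_1$ given $y$. Apply $\sigma_1$ letter by letter to get $w,w'\in\mathbb Z_m^n$. By orthogonality of characters, $\E_\theta\norm{\T_1f_1}_2^2=\Pr[w=w']$. We bound this probability in two cases.

Suppose first that $w$ is constant on each level set of $y$. The number of zeros of $w$ is a fixed integer strictly between $0$ and $n$. It must equal $|\{p:y_p\in K\}|$ for some non-empty $K\subsetneq\Sigma_1$. These counts are non-degenerate binomials, so this case has probability at most $Cn^{-1/2}$.

In the other case, condition on $y$, on $w'$ and on the joint type of $(w,y)$. By symmetry, $w$ is uniform on an orbit of the stabilizer of $y$. That orbit is at least as large as some level set of $y$. All level sets have size at least $\alpha n/2$, except with probability $C/n$. So this case contributes at most $C/n$.

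Thus $\norm{\T_1f_1}_2\le Cn^{-1/4}$ for some $\theta$, and the error on these complex functions is at least $1-Cn^{-1/4}$. Split each $f_i$ into real and imaginary parts. One of the $2^r$ resulting tuples has the required error. \qed

\section{The optimal rate: proof of Theorem~\ref{thm:rate}}
Fix $f_i\colon\U_i\to\mathbb R$, and let $\mathcal N=\sum_{i\ne j}\norm{f_i}_2\norm{f_j}_2\prod_{k\ne i,j}\norm{f_k}_\infty$. For a type $R\in\mathbb N^\Sigma$ whose rows lie in $\U_1,\dots,\U_r$, put
\[
F(R)=\E_{x\in\U_R}\prod_if_i(x^i).
\]
By Cauchy--Schwarz, $|F(R)|\le\mathcal N$. Throughout this section $\nu$ is a connected distribution whose atoms have probability at least $\alpha$. We put $\beta=\alpha/2$ and call $R$ \emph{good} if $R(\omega)\ge\beta n$ for all $\omega$ in the support of $\nu$. Other columns may also occur in a good type. If a good type exists, then each $\U_i$ is $\beta$-balanced.

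\subsection{One exchange}
\begin{lemma}\label{lem:exchange}
Let $R$ be good, and obtain $R'$ from $R$ by exchanging the $i$th entries of two columns $\omega,\tilde\omega$. Then $|F(R)-F(R')|\le C\mathcal N/n$.
\end{lemma}
We may assume that $\beta n\ge16$ and $\omega^i\ne\tilde\omega^i$. Sample $(x,e)$ uniformly, where $x\in\U_R$ and $e$ is a pair of positions holding the columns $\omega$ and $\tilde\omega$. We need the following estimate.

\begin{claim}\label{cl:gain}
Let $j\in[r]$, and let $u\colon\U_j\to\mathbb R$ lie in the span of the eigenvectors of $L$ with eigenvalue at least $\theta>0$. If $\Phi$ depends only on $e$ and the rows other than $x^j$, then
\[
|\E[\Delta_eu(x^j)\,\Phi]|\le C(\theta n)^{-1/2}\norm u_2\norm\Phi_2 .
\]
\end{claim}
\begin{proof}
If $\omega^j=\tilde\omega^j$, the left side is zero, so assume otherwise. Let $G$ be the connected graph on $\Sigma_j$ defined by $\nu$, and let $s=\lfloor\beta n/8\rfloor$. Condition on $e$ and on the two columns there. Apply Lemma~\ref{lem:plant} to the other $n-2$ columns, with a matching $M$ of $2s$ pairs. By Cauchy--Schwarz, it suffices to show that
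\[
\E(P_M\Delta_eu(x^j))^2\le C\norm u_2^2/(\theta n).
\]
Here $(x^j,e,M)$ is uniform with $M$ disjoint from $e$, conditioned on $e$ carrying $\{\omega^j,\tilde\omega^j\}$. That event has probability at least $2\beta^2$. Dropping it bounds the left side by $C\E_{M,e}\norm{Y_eP_Mu}_2^2$.

Fix $M$ and the letters on it. The remaining positions form a $\beta/2$-balanced multi-slice. By Claim~\ref{cl:compare} we may replace $Y_e$ by $Y_e^G$, at the cost of a constant factor. So it suffices to bound $a_{2s}$, where
\[
a_m=\E_{|M|=m,\ e\text{ disjoint from }M}\norm{Y_e^GP_Mu}_2^2=Q_m(u)-Q_{m+1}(u).
\]
The sequence $a_m$ is non-increasing, because adding a pair to $M$ applies one more commuting projection. Hence $s\,a_{2s}\le\sum_{m=s}^{2s-1}a_m\le Q_s(u)$. Lemma~\ref{lem:matching} and Claim~\ref{cl:compare} give
\[
Q_s(u)\le\frac5s\ip u{(Y^G)^{-1}u}\le\frac{Cn}s\ip u{L^{-1}u}\le\frac C\theta\norm u_2^2,
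\]
where we used that inversion reverses the order of positive definite operators. Since $s\ge cn$, the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
Let $\Pi(x)=\prod_{j\ne i}f_j(x^j)$. Applying $\tau_e$ to row $i$ alone gives a uniform element of $\U_{R'}$. Applying it to all rows preserves the law of $(x,e)$ and changes the sign of $\Delta_ef_i(x^i)$. Therefore
\[
F(R)-F(R')=\E[\Delta_ef_i(x^i)\,\Pi(x)]=\tfrac12\E[\Delta_ef_i(x^i)\,\Delta_e\Pi(x)].
\]
By telescoping, $\Delta_e\Pi(x)=\sum_{j\ne i}\Delta_ef_j(x^j)\Psi_j$. Here $\Psi_j$ depends only on $e$ and the rows other than $i$ and $j$, and $|\Psi_j|\le\prod_{k\ne i,j}\norm{f_k}_\infty$.

Fix $j$. For $k\in\mathbb Z$, let $u_k$ and $v_k$ be the projections of $f_i$ and $f_j$ to the eigenvalues of $L$ in $[2^k,2^{k+1})$. The constant parts are killed by $\Delta_e$. By~\eqref{eq:D}, $\E(\Delta_ev_l(x^j))^2\le C2^l\norm{v_l}_2^2/n$, and likewise for $u_k$. Apply Claim~\ref{cl:gain} to $u_k$ if $k\ge l$, and to $v_l$ otherwise. In both cases,
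\[
\big|\E[\Delta_eu_k(x^i)\,\Delta_ev_l(x^j)\,\Psi_j]\big|\le\frac Cn\,2^{-|k-l|/2}\norm{u_k}_2\norm{v_l}_2\norm{\Psi_j}_\infty .
\]
Sum over $k$ and $l$, using Cauchy--Schwarz for each fixed value of $k-l$. The total is at most $\frac Cn\norm{f_i}_2\norm{f_j}_2\norm{\Psi_j}_\infty$. Summing over $j$ finishes the proof.
\end{proof}

\subsection{Comparing two symmetric distributions}
\begin{proposition}\label{prop:lip}
Let $\mu,\mu'$ be symmetric distributions on $\U_1\times\dots\times\U_r$, each satisfying $\E\norm{\type(x)-n\nu}_1\le\xi n$. Then
\[
\Big|\E_\mu\prod_if_i(x^i)-\E_{\mu'}\prod_if_i(x^i)\Big|\le C\xi\mathcal N.
\]
\end{proposition}
\begin{proof}
Sample types $R$ from $\mu$ and $R'$ from $\mu'$ independently. Except with probability $C\xi$, both are good. The exceptional event contributes at most $C\xi\mathcal N$.

If both are good, choose matrices of types $R$ and $R'$ that share $\min(R(\omega),R'(\omega))$ copies of each column $\omega$. They differ in $k=\frac12\norm{R-R'}_1$ columns. On these columns, each row of one matrix is a rearrangement of the same row of the other. So at most $rk$ exchanges within these columns turn one matrix into the other. All intermediate types are good, since the shared columns are untouched. Lemma~\ref{lem:exchange} gives $|F(R)-F(R')|\le Ck\mathcal N/n$, and $\E k\le\xi n$.
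\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Sample $y\sim\nu^{\otimes n}$. Then, independently for each $i$, sample $x^i$ from $\mathcal C_i$ given $y^i$. The law $\mu'$ of $x$ is symmetric, and $\E_{\mu'}\prod_if_i(x^i)=\E\prod_i\T_if_i(y^i)$. Also $(x,y)$ is an $r\zeta$-coupling. By~\eqref{eq:type}, Proposition~\ref{prop:lip} applies with $\xi=C\zeta$. The $L^p$ bound follows from Claim~\ref{cl:interp}.
\end{proof}

\begin{remark}\label{rem:tight}
The rate $n^{-1/2}$ is attained. Let $\nu$ be the distribution on $\{\pm1\}^2$ with uniform marginals and correlation $1/2$. Let $8\mid n$ and let $\mu$ be uniform on $\U_{n\nu}$. Let both couplings $\mathcal C_i$ balance $y\in\{\pm1\}^n$ by flipping a random set of $|\sum_py_p|/2$ majority letters.

Take $f_1(u)=f_2(u)=u_1$. Then $\T_if_i(y)=y_1(1-2\phi(y))$, where $\phi(y)$ is the probability that the first letter is flipped. We have $\E\phi=\Theta(n^{-1/2})$ and $\E\phi^2\le1/n$. The two expectations in the error are $\frac12$ and $\frac12-2\E\phi+O(1/n)$.
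\end{remark}

\section{Application to hardness of approximation}
\subsection{Influences of random minors}
Fix a distribution $\lambda$ with full support on an alphabet $A$ of size at least $2$. Constants in this subsection depend only on $\lambda$ and the degree $d$. Let $\pi\colon[2n]\to[n]$ be a uniform $2$-to-$1$ map. For $f$ on $A^{2n}$, define its \emph{minor} by $f_\pi(y)=f(y\circ\pi)$. Let $\bar\lambda$ be the law of $y\circ\pi$ for $y\sim\lambda^{\otimes n}$. It is symmetric, so it is a mixture of multi-slices.

Call the type of $y$ \emph{typical} if each letter $a$ occurs at least $\lambda(a)n/2$ times. By Chernoff's bound, this fails with probability at most $Ce^{-cn}$.

\begin{claim}\label{cl:var}
For every $\phi\colon A^{2n}\to\mathbb R$ we have $\mathrm{Var}_\pi\big(\E_y\phi_\pi(y)\big)\le Cn^{-1/2}\E_{\bar\lambda}\phi^2$.
\end{claim}
\begin{proof}
Take independent $y,y',\pi,\pi'$ and put $x=y\circ\pi$, $x'=y'\circ\pi$ and $x''=y'\circ\pi'$. The variance equals $\E[\phi(x)\phi(x')]-\E[\phi(x)\phi(x'')]$.

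Condition on the types $\kappa,\kappa'$ of $y,y'$, and let $\norm\phi_\kappa$ be the $L^2$ norm on $\U_{2\kappa}$. Both $(x,x')$ and $(x,x'')$ are symmetric pairs in $\U_{2\kappa}\times\U_{2\kappa'}$. Each entry of their joint types is a hypergeometric variable or twice one. It has mean $2\kappa(a)\kappa'(b)/n$ and variance $O(n)$.

If $\kappa$ and $\kappa'$ are typical, apply Proposition~\ref{prop:lip} with $r=2$ and $\nu=(\kappa/n)\otimes(\kappa'/n)$. It bounds the conditional difference by $Cn^{-1/2}\norm\phi_\kappa\norm\phi_{\kappa'}$. For the other types we use the bound $2\norm\phi_\kappa\norm\phi_{\kappa'}$. Averaging with Cauchy--Schwarz gives $C(n^{-1/2}+e^{-cn/2})\E_{\bar\lambda}\phi^2$.
\end{proof}

\begin{lemma}\label{lem:minor}
For all $d\in\mathbb N$ and $\gamma,\eps>0$ there are $K$ and $N$ such that the following holds for $n\ge N$. Every $f\colon A^{2n}\to[0,1]$ has a set $J\subseteq[2n]$ with $|J|\le K$ and
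\[
\Pr_\pi\big[\,I_k^{\le d}[f_\pi;\lambda]\ge\gamma\text{ for some }k\notin\pi(J)\,\big]\le\eps .
\]
\end{lemma}
\begin{proof}
We use three standard facts~\cite[Chapter 8]{OD}. First, $\sqrt{I_k^{\le d}[g]}$ is a seminorm bounded by $\norm{g^{\le d}}_2$. Second, $\sum_kI_k^{\le d}[g]\le d\norm g_2^2$. Third, $\norm{g^{\le d}}_2^2\le2^d\Stab_{1/2}(g)$.

\paragraph{Smoothing.}
Let $g=H_tf$, which takes values in $[0,1]$, and let $h=f-g$. For a $\frac12$-correlated pair $(y,y')$, the pair $(y\circ\pi,y'\circ\pi)$ is symmetric. All entries of its joint type are at least $cn$, except with probability $C/n$. By Lemma~\ref{lem:rough},
\[
\E_\pi\norm{(h_\pi)^{\le d}}_2^2\le2^d\E_\pi\Stab_{1/2}(h_\pi)\le C(\sqrt t+1/n).
\]
Fix $t$ small in terms of $\lambda,d,\gamma,\eps$. For large $n$, with probability at least $1-\eps/2$ we have $\norm{(h_\pi)^{\le d}}_2^2\le\gamma/4$. On this event, $I_k^{\le d}[f_\pi]\ge\gamma$ implies $I_k^{\le d}[g_\pi]\ge\gamma/4$.

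\paragraph{The list.}
For distinct $p,q\in[2n]$, put $w(p,q)=\E_{\bar\lambda}(\Delta_{\{p,q\}}g)^2$ and $w(p)=\E_{q\ne p}w(p,q)$. Applying~\eqref{eq:spectral} on each multi-slice gives $\sum_pw(p)\le4/t$. Let $J=\{p:w(p)\ge\eta\}$, for a small $\eta$ chosen below. Then $|J|\le4/(t\eta)$.

For $k\ne l$ in $[n]$, put $W_{kl}=\E_y(\Delta_{\{k,l\}}g_\pi(y))^2$. Transposing $k$ and $l$ exchanges their influences. So the seminorm property gives $I_k^{\le d}[g_\pi]\le2W_{kl}+2I_l^{\le d}[g_\pi]$. Averaging over $l\neq k$,
\begin{equation}\label{eq:inf}
I_k^{\le d}[g_\pi]\le2\E_lW_{kl}+\frac{2d}{n-1}.
\end{equation}

\paragraph{The mean of $W_{kl}$.}
Condition on the fibers $\pi^{-1}(k)=\{p,p'\}$ and $\pi^{-1}(l)=\{q,q'\}$, and let $m_{kl}$ be the conditional mean of $W_{kl}$. We have $W_{kl}=\E_y\phi(y\circ\pi)$, where
\[
\phi(x)=\big(g(x)-g(x\tau_{\{p,q\}}\tau_{\{p',q'\}})\big)^2 .
\]
Since $\bar\lambda$ is symmetric, $\E_{\bar\lambda}\phi\le2w(p,q)+2w(p',q')$.

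Given a typical type $\kappa$ of $y$, the conditional law of $y\circ\pi$ has density at most $C$ with respect to $\U_{2\kappa}$. Indeed, it is uniform given the letters at the four positions, and each pattern of these letters has probability at least $c$ in $\U_{2\kappa}$. The type of $y$ is independent of $\pi$. Hence $m_{kl}\le C(w(p,q)+w(p',q')+e^{-cn})$. Averaging over $l$, we get for every $\pi$ that
\begin{equation}\label{eq:mean}
\E_lm_{kl}\le C\big(w(p)+w(p')+e^{-cn}\big).
\end{equation}

\paragraph{Concentration of $W_{kl}$.}
Given the two fibers, the rest of $\pi$ is a uniform $2$-to-$1$ map on $2n-4$ coordinates. Average $\phi$ over the letters $y_k,y_l$ placed on these fibers. This gives a function of the other coordinates with values in $[0,1]$ and mean $m_{kl}$. By Claim~\ref{cl:var}, the conditional variance of $W_{kl}$ is at most $Cn^{-1/2}m_{kl}$. With Jensen's inequality and~\eqref{eq:mean},
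\[
\E_\pi\sum_k\Big(\E_l[W_{kl}-m_{kl}]\Big)^2\le Cn^{-1/2}\E_\pi\sum_k\E_lm_{kl}\le Cn^{-1/2}(1+1/t).
\]
So for large $n$, with probability at least $1-\eps/2$, every $k$ satisfies $\E_lW_{kl}\le\E_lm_{kl}+\gamma/16$.

On this event,~\eqref{eq:inf} and~\eqref{eq:mean} give $I_k^{\le d}[g_\pi]\le C\eta+\gamma/8+C/n$ for all $k\notin\pi(J)$. This is less than $\gamma/4$ when $\eta$ is a small multiple of $\gamma$ and $n$ is large. Together with the smoothing step, this proves the lemma.
\end{proof}

\subsection{The reduction}
Fix $\eps>0$, and take $d,N,\gamma,\Lambda$ from the test. Point masses in $\Lambda$ give zero influences, so we discard them. For each other $\lambda\in\Lambda$, apply Lemma~\ref{lem:minor} on the support of $\lambda$, with error $\eps/(2|\Lambda||A|)$. Let $K$ be $|A|$ times the sum of the resulting list sizes. Enlarge $N$ so that all of these applications are valid.

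Take $\delta<\min(\eps/(2K),1/N)$ in Conjecture~\ref{conj}. A random labeling satisfies a $1/n$ fraction of the edges on average, so the hard games have $n\ge1/\delta>N$.

Given a rich game, create a variable $(v,y)$ for each $v\in V_2$ and $y\in A^n$. As in~\cite{BKLM}, identify $(v,y)$ with $(v',y')$ whenever two edges $e=(u,v)$ and $e'=(u,v')$ satisfy $y\circ\pi_e=y'\circ\pi_{e'}$, and take the transitive closure. An assignment then gives a table $g_v\colon A^n\to A$ for each $v$.

To generate a constraint, pick a uniform edge $(u,v)$ and run the test on $g_v$. For fixed $n$, the test is a distribution on a finite set of constraints. We replace it by a rational distribution with the same support, at statistical distance at most $\eps$. The reduction then runs in polynomial time.

\subsection{Completeness}
Let $\ell$ satisfy every edge, and set $g_v(y)=y_{\ell(v)}$. For $e=(u,v)$ we have $g_v(y)=(y\circ\pi_e)_{\ell(u)}$, so this assignment respects the identifications. Every table is a dictator, so every constraint holds.

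\subsection{Soundness}
Suppose an assignment has value at least $s+3\eps$. Then for at least an $\eps$ fraction of the edges $(u,v)$, the original test accepts $g_v$ with probability more than $s+\eps$. Label each such $v$ by a coordinate $\ell(v)$ with $I_{\ell(v)}^{\le d}[1_{g_v=a};\lambda]\ge\gamma$ for some $a\in A$ and $\lambda\in\Lambda$.

The identifications ensure that each $u\in V_1$ has a function $f_u\colon A^{2n}\to A$ with $g_v=(f_u)_{\pi_e}$ for all edges $e=(u,v)$. We define it arbitrarily at points not of the form $y\circ\pi_e$. Let $J_u$ be the union of the lists from Lemma~\ref{lem:minor} for the functions $1_{f_u=a}$, over all $a$ and $\lambda$. Then $|J_u|\le K$.

The event in Lemma~\ref{lem:minor} depends only on the matching formed by the fibers of $\pi$. By richness and a union bound, one of these events occurs on at most an $\eps/2$ fraction of the edges. So $\ell(v)\in\pi_e(J_u)$ for at least an $\eps/2$ fraction of the edges $e=(u,v)$.

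Label each $u$ by a uniform element of $J_u$, and label the remaining vertices arbitrarily. In expectation this satisfies at least an $\eps/(2K)>\delta$ fraction of the edges. Hence games of value at most $\delta$ map to instances of value less than $s+3\eps$. Since $\eps$ was arbitrary, Theorem~\ref{thm:hard} follows. \qed

\end{document}
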